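\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\be}{\bm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\any}{\mathrm{any}}
\newcommand{\FL}{\mathrm{FL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}

\title{Convex Hulls Govern Active Multi-Hypothesis Testing without a Known Horizon: the Optimal Anytime Error Exponent Region}
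\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision maker who chooses its data sources adaptively is often stopped at a time that it does not control. With three or more hypotheses, the best error exponent in this situation has been known only through bounds, apart from special models. We determine it for \emph{anytime} tests, which are not told the horizon and must be reliable at all large times. The result covers any number of simple or finite composite hypotheses, any finite set of actions, and arbitrary alphabets. It gives the entire region of the error exponents of individual hypotheses. The answer is geometric. For a probability vector $p$ on the parameters, let $H(p)$ be the largest Hellinger exponent offered by a single action. Start from the face of the simplex opposite to a hypothesis, and repeatedly take the convex hull with those connected components of $\{p: H(p)<\ip{p}{\be}\}$ that the current set meets. An exponent vector $\be$ is achievable if and only if no component ends up in the hulls of all the hypotheses. A deterministic test based on information projections attains every point of the region. Two further results follow. Knowing the horizon can at most double the exponents, and the factor two is sharp already with four hypotheses. Finally, we characterize which anytime exponents a single policy can attain jointly with the $M(M-1)$ sequential exponents of Hsu and Wang, under random source availability and linear budgets.
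\end{abstract}

\section{Introduction}\label{sec:intro}

In active hypothesis testing, the decision maker takes at each time slot an action that determines the distribution of the next sample. If it also decides when to stop, and only the expected stopping time is constrained, the first-order theory is well understood. It begins with Chernoff \cite{Chernoff59}, continues with \cite{NJ13,NAV13}, and leads to the region of all $M(M-1)$ individual error exponents found by Hsu and Wang \cite{HW24}. A clean answer exists because a sequential test can wait until misleading data have been outweighed. Hence only the typical behavior of the action taking policy matters.

The situation changes when the stopping time is imposed from outside. Errors are then caused by atypical data, and the policy has to react properly to every way in which the data can be atypical. With two simple hypotheses, adaptivity does not improve the exponent \cite{Hayashi09,NAV13}. With three it does, as shown by Nitinawarat, Atia, and Veeravalli \cite{NAV13}. They gave upper and lower bounds, and described the exact exponent as a hard problem even for $M=3$. Among the four combinations of sequentiality and adaptivity, the non-sequential adaptive one is the only one without a general formula \cite{NJ13b,HW24}.

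This setting has two versions. A \emph{fixed-length} test is told the horizon in advance. An \emph{anytime} test is not. It keeps a running decision, whose error probability must decay at the promised rate. The second version applies whenever an experiment can be ended by an outside event. It also contains all stationary policies, such as the one proposed in \cite{NAV13}. In this paper we solve the anytime version exactly, and we find the exact worst-case relation between the two versions.

Our main contribution is a characterization of the optimal anytime error exponent region (Theorem~\ref{thm:main}). It is single-letter: the model enters only through one function $H$ on the probability simplex, computed from the distributions of one sample. The criterion involves the connected components of a sublevel set and the way in which convex hulls link them. To the best of our knowledge, no exact result of this generality was available for any $M\ge3$. We then prove that half of every fixed-length exponent vector is achievable by an anytime test, and that no larger fraction is possible in general (Theorem~\ref{thm:two}). We do not determine the fixed-length exponent itself, which Theorems~\ref{thm:main} and~\ref{thm:two} locate within a factor of two. Lastly, we characterize the joint region of anytime and sequential exponents (Theorem~\ref{thm:joint}). The region of \cite{HW24} is its limit as the anytime exponents tend to zero.

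Both parts of the proof use weighted geometric means of the likelihoods. For the converse, we follow the mass of such a mean on the event that the running decision is $m$. Mass can leave this event only when the decision changes, and a change of decision entails an error whichever hypothesis is true. So very little mass leaves. This forces a dichotomy on the growth rate of the mass, and the dichotomy together with H\"older's inequality produces the convex sets of the theorem. For achievability, the same sets are used in the opposite direction. The test projects a tempered posterior onto the farthest set and takes the best action for the projection.

\subsection*{Literature review}
For a single data source and a fixed length, the tradeoff between error exponents is due to Hoeffding \cite{Hoeffding65} and Blahut \cite{Blahut74} for two hypotheses, and to Tuncel \cite{Tuncel05} for several. For several sources and a fixed length, the adaptive binary case was solved by Hayashi \cite{Hayashi09}. The non-adaptive $M$-ary exponent, and bounds on the adaptive one, are in \cite{NAV13,NJ13b}. Block coding with feedback and finitely many messages is a special case, in which Berlekamp \cite{Berlekamp64} obtained exact exponents for symmetric channels. Kartik, Nayyar, and Mitra \cite{KNM22} solved a fixed-horizon problem in which the test may declare the data inconclusive. That option brings the exponents back to those of the sequential theory.

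The same difficulty is prominent in best arm identification. Komiyama, Tsuchiya, and Honda \cite{KTH22} expressed the minimax fixed-budget rate as a limit of games with a growing number of batches. Komiyama, Jang, and Honda \cite{KJH25} gave an anytime algorithm that is minimax optimal up to a constant factor. They also showed that a one-shot upper bound is achievable within a factor of two.

Several of our tools are borrowed. The Hellinger transform is classical \cite{Torgersen91}. Tempering the posterior with a power of order $t^{-1/2}$ was used for action taking in \cite{KNM22}. Responding to a projection is the idea of Blackwell's approachability strategy \cite{Blackwell56}, and our potential is an entropy-regularized one of the kind used in online learning \cite{CBL06}. The sequential part of Theorem~\ref{thm:joint} uses the stopping rule of \cite{DTV99} and the data processing argument of \cite{HW24}.

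\subsection*{Organization of this paper}
Section~\ref{sec:form} formulates the problem. Section~\ref{sec:chernoff} gives the anytime region and compares it with the fixed-length region. Section~\ref{sec:general} adds infinite composite classes, random availability, budgets, and sequential stopping, and it outlines the proposed test. Achievability and the converse are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. Section~\ref{sec:two} proves Theorem~\ref{thm:two}, and Section~\ref{sec:concl} concludes.

\subsection*{Notations}
We write $[0:M-1]=\{0,\dots,M-1\}$. Logarithms are natural, and $D(\cdot\Vert\cdot)$ is the Kullback--Leibler (KL) divergence. The probability simplex on the parameter set $\Theta$ is $\Delta$, its vertices are $\delta_\theta$, and $\bm 1$ is the all-one vector. We put $\|\be\|=\max_\theta |e_\theta|$. All topological notions for subsets of $\Delta$, including the boundary $\partial$, are relative to $\Delta$. In particular, $\partial\Delta=\emptyset$.

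\section{Problem Formulation}\label{sec:form}

\subsection{Statistical model}
The unknown parameter lies in a finite set $\Theta$ with $N$ elements. This set is partitioned into $M\ge2$ nonempty hypotheses $\Theta_0,\dots,\Theta_{M-1}$, and $m(\theta)$ is the index of the hypothesis containing $\theta$. The hypotheses are \emph{simple} if $\Theta=[0:M-1]$ and $m(\theta)=\theta$.

There is a finite set $\cA$ of actions. If action $a$ is taken and the parameter is $\theta$, the sample has law $P_{\theta,a}$ on some measurable space, independently of the past. The first assumption below is in force throughout. The second is used only where stated.

\begin{assumption}\label{as:ac}
For each $a\in\cA$, the laws $P_{\theta,a}$, $\theta\in\Theta$, are mutually absolutely continuous.
\end{assumption}

We may therefore regard $P_{\theta,a}$ as a strictly positive density with respect to a probability measure $\mu_a$.

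\begin{assumption}\label{as:llr}
There is $L<\infty$ with $|\log(P_{\theta,a}(x)/P_{\theta',a}(x))|\le L$ for all $\theta,\theta',a,x$.
\end{assumption}

\subsection{Action taking and inference}
Let $V_1,V_2,\dots$ be independent uniform random variables available for randomization. Let $A_t$ and $X_t$ be the action and the sample at time $t$, and let $\cF_t=\sigma(V_s,A_s,X_s:s\le t)$.

\begin{definition}[Anytime test]
An anytime test consists of actions $A_t$ that are measurable with respect to $\cF_{t-1}$ and $V_t$, and of $\cF_t$-measurable decisions $\phi_t\in[0:M-1]$, for all $t\geq 1$. Its error probabilities are $\pi_\theta(t)=\Pr_\theta(\phi_t\ne m(\theta))$.
\end{definition}

Let $\Q$ be the law of the process when action $a$ produces samples from $\mu_a$. The likelihood $\Lambda_t(\theta)=\prod_{s\le t}P_{\theta,A_s}(X_s)$ is then the density of $\Pr_\theta$ with respect to $\Q$ on $\cF_t$. We write $S_{t,m,\theta}=\log(\Lambda_t(m)/\Lambda_t(\theta))$.

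\subsection{Error exponents}
\begin{definition}[Error exponent regions]
A vector $\be\in\mathbb R_+^\Theta$ belongs to the \emph{anytime region} $\zeta^{\any}$ if one anytime test satisfies
\begin{equation}\label{eq:def}
\liminf_{t\to\infty}\frac1t\log\frac1{\pi_\theta(t)}\ge e_\theta\qquad\forall\,\theta\in\Theta .
\end{equation}
It belongs to the \emph{fixed-length region} $\zeta^{\FL}$ if \eqref{eq:def} holds when a different test may be used for each $t$. The exponents of the maximal error probability are
\[
E^{\any}=\sup\{r:r\bm 1\in\zeta^{\any}\},\qquad E^{\FL}=\sup\{r:r\bm 1\in\zeta^{\FL}\}.
\]
\end{definition}

For simple hypotheses, the $e_\theta$ are the exponents of the error probabilities of individual hypotheses, which are used in \cite{HW24} to compare the other three settings.

\section{Main Results in Chernoff's Setup}\label{sec:chernoff}

\subsection{The optimal anytime region}
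For $p\in\Delta$, define the Hellinger exponents
\begin{equation}\label{eq:H}
h_a(p)=-\log\int\prod_{\theta\in\Theta}P_{\theta,a}^{\,p_\theta}\,d\mu_a,\qquad H(p)=\max_{a\in\cA}h_a(p).
\end{equation}
The integrand is at most $\sum_\theta P_{\theta,a}$, so these functions are continuous by dominated convergence. Each $h_a$ is concave and vanishes at the vertices, but $H$ need not be concave.

The number $H(p)$ is the fastest rate at which one action can reduce the $p$-weighted geometric mean of the likelihoods. A target $\be$ suggests the rate $\ip p\be$. The points where supply falls short of this demand form the open \emph{deficit set}
\[
\cB(\be)=\{p\in\Delta: H(p)<\ip{p}{\be}\}.
\]
This set contains every vertex $\delta_\theta$ with $e_\theta>0$, so its being nonempty is no obstruction. What matters is how it is arranged. Let
\[
\Delta_{-m}=\{p\in\Delta:p_\theta=0\ \ \forall\,\theta\in\Theta_m\}
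\]
be the face opposite to hypothesis $m$.

\begin{definition}[Saturated hull]\label{def:hull}
A closed convex set $K\subseteq\Delta$ is \emph{saturated} for $\be$ if it contains every connected component of $\cB(\be)$ that it meets. The hull $\cK_m(\be)$ is the smallest saturated set containing $\Delta_{-m}$.
\end{definition}

The hull exists because intersections of saturated sets are saturated. Since $\Delta$ is locally connected, the components of $\cB(\be)$ are open. Hence a closed convex set $K$ is saturated if and only if
\begin{equation}\label{eq:sat}
\partial K\cap\cB(\be)=\emptyset .
\end{equation}
To construct $\cK_m(\be)$, start from $\Delta_{-m}$, add all components that the current set meets, take the closed convex hull, and repeat. The closure of the increasing union is $\cK_m(\be)$. If there are finitely many components, the procedure stops after at most that many rounds. This is always so for finite alphabets, since $\cB(\be)$ is then definable in the real exponential field, which is o-minimal \cite{Wilkie96}.

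\begin{theorem}[The optimal anytime error exponent region]\label{thm:main}
For every $\be\in\mathbb R_+^\Theta$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\be\in\zeta^{\any}$.
\item[(b)] $\cB(\be)\cap\cK_0(\be)\cap\dots\cap\cK_{M-1}(\be)=\emptyset$.
\item[(c)] There are closed convex sets $K_m$ with $\Delta_{-m}\subseteq K_m\subseteq\Delta$ such that $H(p)\ge\ip p\be$ for all $p$ in
\[
\Gamma(K_0,\dots,K_{M-1})=\Big(\bigcup_m\partial K_m\Big)\cup\Big(\bigcap_m K_m\Big).
\]
\end{enumerate}
In that case a deterministic test achieves $\be$. Under Assumption~\ref{as:llr}, with $R=L+\|\be\|$, this test satisfies
\begin{equation}\label{eq:finite}
\pi_\theta(t)\le\exp\Big(-te_\theta+\big(\log N+\tfrac{R^2}{4}\big)\sqrt{t+1}\Big)\qquad\forall\,t\ge1,\ \theta\in\Theta.
\end{equation}
\end{theorem}

The equivalence of (b) and (c) follows from \eqref{eq:sat} and the minimality of the hulls. We prove (c)$\Rightarrow$(a) in Section~\ref{sec:ach} and (a)$\Rightarrow$(b) in Section~\ref{sec:conv}. Taking $\be=r\bm1$ gives the following formula.

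\begin{corollary}[Exponent of the maximal error probability]
\[
E^{\any}=\sup_{K_0,\dots,K_{M-1}}\ \min_{p\in\Gamma(K_0,\dots,K_{M-1})}H(p),
\]
where $K_m$ ranges over the closed convex sets with $\Delta_{-m}\subseteq K_m\subseteq\Delta$.
\end{corollary}

\begin{remark}[Paths as obstructions]\label{re:path}
Suppose that a path inside $\cB(\be)$ joins $\delta_\theta$ to $\delta_{\theta'}$, where $m(\theta)\neq m(\theta')$. Every face $\Delta_{-m}$ contains one of the two endpoints, so every hull contains the path. Hence $\be\notin\zeta^{\any}$. Taking the path to be an edge gives the pairwise bound of \cite{NAV13}. For two simple hypotheses and positive exponents this is the only obstruction, and we recover the region of \cite{Hayashi09}.
\end{remark}

For $M\ge3$, a component can also lie in all the hulls without touching any face. This happens in the search problem studied sequentially in \cite{CZ15}.

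\begin{example}[Searching for an anomalous source]\label{ex:search}
There are $M\ge3$ sources, and one is selected in each time slot. Under hypothesis $m$, source $m$ has law $Q_1$ and the others have law $Q_0\ne Q_1$. Let $f(s)=-\log\int Q_1^sQ_0^{1-s}$, so that $H(p)=\max_jf(p_j)$. Appendix~\ref{app:search} derives from Theorem~\ref{thm:main} that
\begin{equation}\label{eq:search}
E^{\any}=\max\Big\{\max_{0\le s\le \frac1M}f(s),\ \max_{0\le s\le\frac1{M-1}}\min\{f(s),f((M-1)s)\}\Big\}.
\end{equation}
If $f(s)=f(1-s)$, this equals $f(1/M)$. For $M=3$ and binary symmetric observations, $f(1/3)$ is Berlekamp's exponent for three codewords with feedback and a known block length \cite{Berlekamp64}.
\end{example}

\subsection{Gain of knowing the horizon}
In the last case of the example, knowing the horizon does not help. In general it does, and the largest possible gain can be found exactly.

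\begin{theorem}[The horizon is worth at most a factor of two]\label{thm:two}
In every model,
\[
\zeta^{\any}\subseteq\zeta^{\FL}\subseteq2\,\zeta^{\any}.
\]
For every $c<2$ there is a model with four simple hypotheses, three actions, and alphabets of size at most three, in which $E^{\FL}>c\,E^{\any}>0$.
\end{theorem}

For comparison, restarting fixed-length tests on geometrically growing horizons and reporting the last completed one guarantees only a quarter of the exponent. The second part of the theorem shows that an optimal fixed-length policy may have to use the horizon. In particular, stationary policies can lose almost half of the fixed-length exponent.

\section{Main Results in the General Setup}\label{sec:general}

\subsection{Composite classes, budgets, and sequential stopping}
Over finite alphabets, Theorem~\ref{thm:main} determines the region for arbitrary composite hypotheses, up to an arbitrarily small uniform loss in the exponents. No compactness or parametric structure is needed. The proof is in Appendix~\ref{app:comp}.

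\begin{corollary}[Infinite composite hypotheses]\label{cor:comp}
Let the alphabets be finite. Let $\Theta$ be any set, partitioned into $M$ hypotheses, with all $P_{\theta,a}$ strictly positive probability mass functions. Let $\be:\Theta\to\mathbb R_+$ be bounded. Consider the condition that (b) holds for the restriction to every finite subset of $\Theta$ that meets all hypotheses. This condition is necessary for \eqref{eq:def}. If it holds, then for every $\varepsilon>0$ one test has $\pi_\theta(t)\le\exp(-t(e_\theta-\varepsilon)+o(t))$, uniformly in $\theta$.
\end{corollary}

We next turn to the general setup of \cite{HW24}. There, a random set $Z_t$ of available sources is revealed before the selection is made. It is i.i.d.\ with probabilities $\alpha_z$ on a finite set $\mathcal Z$. Selecting $a$ when $Z_t=z$ produces a sample with law $P_\theta^{a,z}$.

This is a special case of Section~\ref{sec:form}. Take as actions the maps $\sigma$ from $\mathcal Z$ to selections, and as the sample the pair $(Z_t,X_t)$. A randomized selection rule is reproduced by drawing $\sigma(z)$ for every $z$ before $Z_t$ is seen. Thus Theorems~\ref{thm:main} and~\ref{thm:two} hold with
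\[
H(p)=-\log\sum_{z}\alpha_z\min_a\int\prod_\theta (P_\theta^{a,z})^{p_\theta}.
\]
A distribution $w$ on the maps $\sigma$ induces the selection frequencies $\beta_{a,z}=\alpha_z\sum_\sigma w_\sigma\Ind{\sigma(z)=a}$. Linear budgets therefore confine $w$ to a compact convex set. From now on, $\cC$ is an arbitrary nonempty compact convex set of distributions on $\cA$. We impose the budgets asymptotically.

Let the hypotheses be simple. Let $n_t=(n_t(a))_{a\in\cA}$ count the actions taken up to time $t$, and put
\[
d^m_\theta(w)=\sum_{a}w_aD(P_{m,a}\Vert P_{\theta,a}),\qquad d^m(w)=(d^m_\theta(w))_{\theta\in\Theta}.
\]
We ask for one policy that serves both a user who may interrupt it and a user who lets it stop by itself.

\begin{definition}[Joint achievability]\label{def:joint}
The pair $(\be,\{e_{m|\theta}\}_{m\ne\theta})$ is \emph{jointly achievable within $\cC$} if an anytime test satisfies \eqref{eq:def} and admits, for each $T$, a stopping time $\tau_T\ge1$ and an $\cF_{\tau_T}$-measurable decision $\hat\phi_T$ with the following properties. As $T\to\infty$, for all $m\neq\theta$,
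\[
\limsup\frac{\E_m\tau_T}T\le1,\qquad
\operatorname{dist}\Big(\frac{\E_m n_{\tau_T}}{\E_m\tau_T},\cC\Big)\to0,
\]
\[
\Pr_\theta(\hat\phi_T=m)\to0,\qquad\liminf\frac1T\log\frac1{\Pr_\theta(\hat\phi_T=m)}\ge e_{m|\theta}.
\]
\end{definition}

\begin{theorem}[The joint region]\label{thm:joint}
Let the hypotheses be simple, let Assumption~\ref{as:llr} hold, and let $e_\theta>0$ for all $\theta$. Then $(\be,\{e_{m|\theta}\})$ is jointly achievable within $\cC$ if and only if condition (b) holds and, for every $m$, there is $w^m\in\cC$ with
\begin{align}
e_{m|\theta}&\le d^m_\theta(w^m)&&\forall\,\theta\ne m,\label{eq:HW}\\
\ip p\be&\le\ip p{d^m(w^m)}&&\forall\,p\in\cK_m(\be).\label{eq:dual}
\end{align}
The test can be chosen so that $n_t/t\to w^m$ almost surely under hypothesis $m$.
\end{theorem}

\begin{remark}[Relation to the sequential region]
Condition \eqref{eq:HW} alone describes the region of \cite{HW24}. The anytime requirement adds the constraints \eqref{eq:dual}, which are linear in $w^m$, and it preserves the product structure over $m$.

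The new constraints disappear as $\be\to0$. Indeed, suppose that $d^m_\theta(w^m)>0$ for all $\theta\ne m$. Then $H$ has a positive minimum on $\{p:\max_\theta p_\theta\le\frac12\}$. For small $\be$, the sets $K_m=\{p:p_m\le\frac12\}$ therefore satisfy (c). They contain the hulls, and $\ip p{d^m(w^m)}\ge\frac12\min_{\theta\ne m}d^m_\theta(w^m)$ on them. Hence \eqref{eq:dual} holds for small $\be$.
\end{remark}

\begin{remark}[Anytime tests under a budget]
Taking $\tau_T=T$ and $e_{m|\theta}=0$ shows that (b) and \eqref{eq:dual} characterize the positive anytime exponents under a long-run budget. The budget does not change $H$, because costly actions are needed only on rare events.
\end{remark}

\subsection{Overview of the proposed test}
The test tilts the posterior by the target exponents and raises it to a small power. It declares the hypothesis $m$ whose set $K_m$ is farthest from the result in KL divergence. It then takes an action that attains $H$ at the closest point of that set. This point lies either on $\partial K_m$ or in all the sets. By (c), the action is always good enough to keep a potential function from growing exponentially.

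For Theorem~\ref{thm:joint}, this rule acts as a safeguard. While the potential is small compared with the likelihood of the data, the test draws its action from $w^m$, where $m$ is its running decision. Condition \eqref{eq:dual} ensures that on typical data the safeguard is eventually never used.

\section{Proof of Achievability}\label{sec:ach}

\subsection{Details of the proposed test}
Fix $\be$ and sets $K_m$ as in (c). For $t\ge0$, define
\[
y_t(\theta)=te_\theta+\log\Lambda_t(\theta),\qquad \eta_t=\frac1{\sqrt{t+1}},\qquad
\rho_t(\theta)=\frac{\exp(\eta_ty_t(\theta))}{\sum_{\theta'}\exp(\eta_ty_t(\theta'))}.
\]
Ties are broken in a fixed order. At the end of time slot $t$, the test does the following.
\begin{enumerate}
\item \emph{Inference.} Let $\phi_t$ maximize $\min_{q\in K_m}D(q\Vert\rho_t)$ over $m$. Let $p_t$ be the unique minimizer of $D(\cdot\Vert\rho_t)$ on $K_{\phi_t}$.
\item \emph{Action taking.} Choose $A_{t+1}$ with $h_{A_{t+1}}(p_t)=H(p_t)$.
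\end{enumerate}

For the analysis, let $u$ be the uniform distribution on $\Theta$, and define
\begin{equation}\label{eq:psi}
\psi_m(y,\eta)=\max_{q\in K_m}\Big\{\ip qy-\frac1\eta D(q\Vert u)\Big\},\qquad
\Psi_t=\min_m\psi_m(y_t,\eta_t).
\end{equation}
At $(y_t,\eta_t)$, the expression in braces equals $-D(q\Vert\rho_t)/\eta_t$ plus a term that depends on neither $q$ nor $m$. Hence $\phi_t$ attains the minimum in $\Psi_t$, and $p_t$ attains the corresponding maximum. Also $\Psi_0\le0$.

\subsection{Analysis of the proposed test}
The next lemma uses only the inference rule. It holds however the actions are chosen.

\begin{lemma}\label{lem:ach}
Let $v_\theta=y_{t+1}(\theta)-y_t(\theta)=e_\theta+\log P_{\theta,A_{t+1}}(X_{t+1})$. Then:
\begin{enumerate}
\item[(i)] $H(p_t)\ge\ip{p_t}\be$.
\item[(ii)] If $\phi_t\ne m(\theta)$, then $y_t(\theta)\le\Psi_t+\eta_t^{-1}\log N$.
\item[(iii)] $\Psi_{t+1}\le\Psi_t+\eta_t^{-1}\log\sum_\theta p_t(\theta)\exp(\eta_tv_\theta)$.
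\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Write $m=\phi_t$.

(i) If $p_t\in\partial K_m$, use (c). Otherwise $p_t$ is a local minimizer over $\Delta$ of the convex function $D(\cdot\Vert\rho_t)$, so $p_t=\rho_t$. The farthest set is then at divergence zero from $\rho_t$. Hence $p_t=\rho_t$ lies in every $K_k$, and (c) applies again.

(ii) We have $\delta_\theta\in\Delta_{-m}\subseteq K_m$. Take $q=\delta_\theta$ in \eqref{eq:psi}.

(iii) We use the Pythagorean inequality for information projections onto a closed convex set \cite{Csiszar75}:
\[
D(q\Vert\rho_t)\ge D(q\Vert p_t)+D(p_t\Vert\rho_t)\qquad\forall\,q\in K_m .
\]
It says that $\ip q{y_t}-D(q\Vert u)/\eta_t\le\Psi_t-D(q\Vert p_t)/\eta_t$ on $K_m$. Since $\eta_{t+1}\le\eta_t$ and $D\ge0$,
\[
\Psi_{t+1}\le\psi_m(y_t+v,\eta_t)\le\Psi_t+\max_{q\in\Delta}\Big\{\ip qv-\frac1{\eta_t}D(q\Vert p_t)\Big\}.
\]
By the Gibbs variational formula, the last maximum is the term in (iii).
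\end{IEEEproof}

\subsubsection{Anytime error exponents}
For $\eta\in(0,1]$, let
\[
J_a(p,\eta)=\int\Big(\sum_\theta p_\theta\big(\exp(e_\theta)P_{\theta,a}\big)^\eta\Big)^{1/\eta}d\mu_a .
\]
The integrand is a power mean. It is bounded by $\sum_\theta\exp(e_\theta)P_{\theta,a}$, and it decreases to the geometric mean as $\eta\downarrow0$. So $J_a(\cdot,\eta)$ is continuous and decreases to the positive continuous function $\exp(\ip p\be-h_a(p))$. By Dini's theorem,
\[
\omega(\eta)=\max_{a\in\cA,\,p\in\Delta}\big\{\log J_a(p,\eta)-\ip p\be+h_a(p)\big\}\ \downarrow\ 0\qquad\text{as }\eta\downarrow0 .
\]
Parts (iii) and (i) of Lemma~\ref{lem:ach}, together with the choice of the action, give
\begin{equation}\label{eq:step}
\E_\Q[\exp\Psi_{t+1}\mid\cF_t]\le J_{A_{t+1}}(p_t,\eta_t)\exp\Psi_t\le\exp(\omega(\eta_t))\exp\Psi_t .
\end{equation}
Part (ii) gives
\begin{equation}\label{eq:err}
\exp(te_\theta)\,\pi_\theta(t)=\E_\Q\big[\exp(y_t(\theta))\Ind{\phi_t\ne m(\theta)}\big]\le N^{1/\eta_t}\,\E_\Q[\exp\Psi_t].
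\end{equation}
Therefore
\[
\log\pi_\theta(t)\le-te_\theta+\sqrt{t+1}\,\log N+\sum_{s=0}^{t-1}\omega(\eta_s)=-te_\theta+o(t).
\]
This proves (c)$\Rightarrow$(a).

Under Assumption~\ref{as:llr}, the numbers $v_\theta$ lie in an interval of length $R$. Hoeffding's lemma then gives
\begin{equation}\label{eq:hoeff}
\frac1\eta\log\sum_\theta p_\theta\exp(\eta v_\theta)\le\ip pv+\frac{\eta R^2}8 .
\end{equation}
Hence $\omega(\eta)\le\eta R^2/8$, and \eqref{eq:finite} follows from $\sum_{s<t}\eta_s\le2\sqrt t$.

\begin{remark}[Stationary policies]
If $\be=r\bm1$ and $\eta_t$ is replaced by a constant $\eta$, the test is a fixed deterministic function of the current posterior. The same proof gives $\pi_\theta(t)\le N^{1/\eta}\exp(-t(r-\omega(\eta)))$. Thus $E^{\any}$ is also the supremum of the exponents of stationary policies.
\end{remark}

\subsubsection{Budget constraints}
We now prove the direct part of Theorem~\ref{thm:joint}. Take $K_m=\cK_m(\be)$ and keep the inference rule. Let $\bar\Lambda_t=\max_\theta\Lambda_t(\theta)$. Call time $t$ \emph{free} if
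\[
\Psi_t\le\log\bar\Lambda_t+t^{2/3}.
\]
At a free time, draw $A_{t+1}$ from $w^{\phi_t}$. At other times, choose $A_{t+1}$ as before.

The anytime exponents are preserved. At a free time, Lemma~\ref{lem:ach}(iii) gives $\Psi_{t+1}\le\Psi_t+\max_\theta v_\theta$, so
\[
\E_\Q[\exp\Psi_{t+1}\mid\cF_t]\le M\exp(\|\be\|+t^{2/3})\,\bar\Lambda_t .
\]
At other times \eqref{eq:step} holds. Since $\E_\Q\bar\Lambda_t\le M$, we obtain
\[
\E_\Q[\exp\Psi_{t+1}]\le\exp(\omega(\eta_t))\,\E_\Q[\exp\Psi_t]+M^2\exp(\|\be\|+t^{2/3}).
\]
Hence $\log\E_\Q[\exp\Psi_t]\le O(t^{2/3})$, and \eqref{eq:err} yields \eqref{eq:def}.

Next fix the true hypothesis $m$. We claim that, $\Pr_m$-almost surely, all sufficiently large times are free and have $\phi_t=m$.

First, if $t$ is free and $\phi_t\ne m$, then Lemma~\ref{lem:ach}(ii) gives
\[
\log\big(\bar\Lambda_t/\Lambda_t(m)\big)\ge te_m-t^{2/3}-\sqrt{t+1}\,\log M .
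\]
The process $\sum_\theta\Lambda_t(\theta)/\Lambda_t(m)$ is a nonnegative $\Pr_m$-martingale, so it is almost surely bounded. Since $e_m>0$, there are almost surely only finitely many such times.

Second, let $U_t=\Psi_t-\log\Lambda_t(m)$. By Lemma~\ref{lem:ach}(iii) and \eqref{eq:hoeff},
\[
U_{t+1}\le U_t+\xi_{t+1}+\frac{\eta_tR^2}8,\qquad
\xi_{t+1}=\sum_\theta p_t(\theta)\Big(e_\theta-\log\frac{P_{m,A_{t+1}}(X_{t+1})}{P_{\theta,A_{t+1}}(X_{t+1})}\Big),
\]
and $|\xi_{t+1}|\le R$. We check the sign of $\E_m[\xi_{t+1}\mid\cF_t]$.
\begin{itemize}
\item If $t$ is free and $\phi_t=m$, it equals $\ip{p_t}{\be-d^m(w^m)}$. This is at most $0$ by \eqref{eq:dual}, because $p_t\in\cK_m(\be)$.
\item If $t$ is not free, use Jensen's inequality in the form $h_a(p)\le\sum_\theta p_\theta D(P_{m,a}\Vert P_{\theta,a})$. It bounds the conditional mean by $\ip{p_t}\be-H(p_t)$, which is at most $0$ by Lemma~\ref{lem:ach}(i).
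\end{itemize}
So the conditional mean is positive only finitely often. The martingale $\sum_{s\le t}(\xi_s-\E_m[\xi_s\mid\cF_{s-1}])$ has bounded increments. It is $o(t^{2/3})$ almost surely, by Azuma's inequality and the Borel--Cantelli lemma. As $\sum_{s<t}\eta_s=O(\sqrt t)$, we get $U_t\le t^{2/3}$ for all large $t$. Since $\Lambda_t(m)\le\bar\Lambda_t$, these times are free. This proves the claim.

Thus, from some finite time on, the actions are drawn from $w^m$. The strong law for martingales with bounded increments gives
\begin{equation}\label{eq:lln}
\frac{n_t}t\to w^m,\qquad \frac{S_{t,m,\theta}}t\to d^m_\theta(w^m)\qquad\Pr_m\text{-almost surely}.
\end{equation}

\subsubsection{Expected stopping time and sequential exponents}
Write $d^m_\theta$ for $d^m_\theta(w^m)$. Taking $p=\delta_\theta$ in \eqref{eq:dual} shows that $d^m_\theta\ge e_\theta>0$ for $\theta\ne m$. Let $\tau_T$ be the first time at which some $m$ satisfies
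\[
S_{t,m,\theta}\ge Td^m_\theta\qquad\forall\,\theta\ne m,
\]
and let $\hat\phi_T$ be that $m$. The maximal inequality for the $\Pr_\theta$-martingale $\exp S_{t,m,\theta}$ gives $\Pr_\theta(\hat\phi_T=m)\le\exp(-Td^m_\theta)$. By \eqref{eq:HW}, the sequential exponents are achieved.

Under $\Pr_m$ we have $\sup_tS_{t,k,m}<\infty$ almost surely for $k\neq m$. So for large $T$ no $k\ne m$ triggers the rule. Then \eqref{eq:lln} gives $\tau_T/T\to1$ and $n_{\tau_T}/T\to w^m$ almost surely. Moreover, a change of measure on $\{\phi_t=m\}$ gives
\[
\Pr_m(\tau_T>t)\le\sum_{\theta\ne m}\Pr_m(S_{t,m,\theta}<Td^m_\theta)\le\sum_{\theta\ne m}\big(\pi_m(t)+\exp(Td^m_\theta)\,\pi_\theta(t)\big).
\]
All $e_\theta$ are positive, so the right side is at most $C\exp(CT-ct)$ for constants $C,c>0$. Hence $\tau_T/T$ is uniformly integrable, and both limits also hold in expectation. All requirements of Definition~\ref{def:joint} are met. \hfill\IEEEQED

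\section{Proof of Converse}\label{sec:conv}

\subsection{Converse of Theorem~\ref{thm:main}}
Fix an anytime test that satisfies \eqref{eq:def}. For $p\in\Delta$, put
\[
\kappa(p)=\ip p\be-H(p),\qquad W_t(p)=\prod_\theta\big(\exp(te_\theta)\Lambda_t(\theta)\big)^{p_\theta}.
\]
Thus $\cB(\be)=\{\kappa>0\}$. Whichever action is taken, \eqref{eq:H} gives
\begin{equation}\label{eq:grow}
\E_\Q[W_{t+1}(p)\mid\cF_t]\ge\exp(\kappa(p))\,W_t(p).
\end{equation}
For every event $F\in\cF_t$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E_\Q[W_t(p)\mathbf 1_F]\le\prod_{\theta:\,p_\theta>0}\big(\exp(te_\theta)\Pr_\theta(F)\big)^{p_\theta}.
\end{equation}
The central objects are
\[
G^m_t(p)=\E_\Q\big[W_t(p)\Ind{\phi_t=m}\big],\qquad g_m(p)=\limsup_{t\to\infty}\frac1t\log G_t^m(p),\qquad\cG_m=\{p:g_m(p)\le0\}.
\]
Each $G^m_t$ is continuous in $p$ by dominated convergence, and log-convex by H\"older's inequality. By \eqref{eq:holder}, it is at most $\exp(t\|\be\|)$.

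\begin{lemma}\label{lem:conv}
The set $\cG_m$ is convex and contains $\Delta_{-m}$. The set $\cG_m\cap\cB(\be)$ is both closed and open in $\cB(\be)$.
\end{lemma}

\begin{IEEEproof}
Convexity follows from the log-convexity of $G_t^m$. If $\theta\notin\Theta_m$, then $\Pr_\theta(\phi_t=m)\le\pi_\theta(t)$. So \eqref{eq:holder} and \eqref{eq:def} give $\Delta_{-m}\subseteq\cG_m$. The last assertion is proved in four steps.

\emph{Step 1: Little mass leaves a decision.} On the event $F_t=\{\phi_t=m,\ \phi_{t+1}\ne m\}$, at least one of the two decisions is wrong, whatever $\theta$ is. Hence $\Pr_\theta(F_t)\le\pi_\theta(t)+\pi_\theta(t+1)$ for \emph{every} $\theta$. By \eqref{eq:holder}, for all $p$,
\[
\E_\Q[W_{t+1}(p)\mathbf 1_{F_t}]\le\epsilon_t,\qquad\text{where}\quad
\epsilon_t=\max_\theta\ \exp((t+1)e_\theta)\big(\pi_\theta(t)+\pi_\theta(t+1)\big).
\]
By \eqref{eq:def}, for each $\gamma>0$ there is $C_\gamma$ with $\epsilon_t\le C_\gamma\exp(\gamma t)$ for all $t$. Now use $\Ind{\phi_{t+1}=m}\ge\Ind{\phi_t=m}-\mathbf 1_{F_t}$ and \eqref{eq:grow} to get
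\begin{equation}\label{eq:rec}
G^m_{t+1}(p)\ge\exp(\kappa(p))\,G^m_t(p)-\epsilon_t .
\end{equation}

\emph{Step 2: A dichotomy.} For $\kappa>0$, let $\bar\epsilon_t(\kappa)=\sum_{j\ge0}\exp(-\kappa(j+1))\,\epsilon_{t+j}$. This is nonincreasing in $\kappa$. The bound on $\epsilon_t$, with any $\gamma<\kappa$, shows that $\limsup_t\frac1t\log\bar\epsilon_t(\kappa)\le0$. For $p\in\cB(\be)$, iterating \eqref{eq:rec} gives
\[
G^m_t(p)\le\exp(-n\kappa(p))\,G^m_{t+n}(p)+\bar\epsilon_t(\kappa(p))\qquad\forall\,n\ge1 .
\]
If $g_m(p)<\kappa(p)$, the first term vanishes as $n\to\infty$. Thus, for $p\in\cB(\be)$,
\begin{equation}\label{eq:dich}
g_m(p)<\kappa(p)\ \Longrightarrow\ G^m_t(p)\le\bar\epsilon_t(\kappa(p))\ \ \forall\,t\ \Longrightarrow\ p\in\cG_m .
\end{equation}
In words, the mass either grows at least at the rate $\kappa(p)$ or does not grow exponentially at all.

\emph{Step 3: Closedness.} Let $p^{(j)}\in\cG_m$ converge to $p\in\cB(\be)$. For large $j$ we have $\kappa(p^{(j)})\ge\kappa(p)/2>0$. Then \eqref{eq:dich} gives $G^m_t(p^{(j)})\le\bar\epsilon_t(\kappa(p)/2)$ for all $t$. By continuity the same bound holds at $p$, so $p\in\cG_m$.

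\emph{Step 4: Openness.} Let $p\in\cG_m\cap\cB(\be)$. Choose $s\in(0,1)$ with $s\|\be\|<\kappa(p)/2$. Every $p'\in\Delta$ close enough to $p$ satisfies $\kappa(p')>\kappa(p)/2$, and $p'\ge(1-s)p$ coordinatewise. Such a point can be written as $p'=(1-s)p+sq$ with $q\in\Delta$. By log-convexity,
\[
G^m_t(p')\le G^m_t(p)^{1-s}\exp(st\|\be\|).
\]
Hence $g_m(p')\le s\|\be\|<\kappa(p')$, and \eqref{eq:dich} gives $p'\in\cG_m$.
\end{IEEEproof}

Let $\overline{\cG}_m$ be the closure of $\cG_m$. By the lemma, it is a closed convex set containing $\Delta_{-m}$. Its intersection with $\cB(\be)$ equals $\cG_m\cap\cB(\be)$, which is a union of components. So $\overline{\cG}_m$ is saturated, and
\begin{equation}\label{eq:incl}
\cK_m(\be)\subseteq\overline{\cG}_m,\qquad \cK_m(\be)\cap\cB(\be)\subseteq\cG_m .
\end{equation}
Suppose that some $p\in\cB(\be)$ lies in all the hulls. Then $g_m(p)\le0$ for every $m$. But \eqref{eq:grow} gives
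\[
\sum_mG^m_t(p)=\E_\Q[W_t(p)]\ge\exp(t\kappa(p))
\]
with $\kappa(p)>0$, a contradiction. This proves (a)$\Rightarrow$(b) and completes the proof of Theorem~\ref{thm:main}. \hfill\IEEEQED

\subsection{Converse of Theorem~\ref{thm:joint}}
Condition (b) is necessary by Theorem~\ref{thm:main}. Fix $m$, and let $w_T=\E_mn_{\tau_T}/\E_m\tau_T$. Pass to a subsequence along which $w_T$ converges to some $w^m$. Then $w^m\in\cC$.

For $\theta\ne m$, the optional stopping theorem and the data processing inequality give
\[
\E_m[\tau_T]\,d^m_\theta(w_T)=\E_m[S_{\tau_T,m,\theta}]\ge\Pr_m(\hat\phi_T=m)\log\frac1{\Pr_\theta(\hat\phi_T=m)}-\log2 .
\]
The errors vanish, so the right side tends to infinity. Hence $\E_m\tau_T\to\infty$. Dividing by $T$ and passing to the limit gives \eqref{eq:HW}.

It remains to prove \eqref{eq:dual} for the same $w^m$. By \eqref{eq:incl} and continuity, it suffices to take $p\in\cG_m$. Put
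\[
Y_t=\sum_\theta p_\theta(S_{t,m,\theta}-te_\theta).
\]
Then $|Y_t|\le Rt$ and $G^m_t(p)=\E_m[\exp(-Y_t)\Ind{\phi_t=m}]$. For $\gamma>0$, Markov's inequality gives
\[
\Pr_m(Y_t<-\gamma t)\le\pi_m(t)+\exp(-\gamma t)\,G^m_t(p).
\]
The right side decays exponentially, since $e_m>0$ and $g_m(p)\le0$. We also have
\[
Y_{\tau_T}\ge-\gamma\tau_T-\sum_{t\ge1}Rt\,\Ind{Y_t<-\gamma t}.
\]
The expectation of the sum is a finite constant $C$ that does not depend on $T$. By optional stopping,
\[
\E_m[\tau_T]\,\ip p{d^m(w_T)-\be}=\E_m[Y_{\tau_T}]\ge-\gamma\,\E_m[\tau_T]-C .
\]
Divide by $\E_m\tau_T$, let $T\to\infty$ along the subsequence, and then let $\gamma\downarrow0$. This gives \eqref{eq:dual}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\subsection{The factor two suffices}
The inclusion $\zeta^{\any}\subseteq\zeta^{\FL}$ is immediate. Let $\be\in\zeta^{\FL}$, and consider the test of length $T$. Apply \eqref{eq:grow} and \eqref{eq:holder} with zero exponents. For every $p$,
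\[
\exp(-TH(p))\le\sum_m\E_\Q\Big[\prod_\theta\Lambda_T(\theta)^{p_\theta}\Ind{\phi_T=m}\Big]\le\sum_m\prod_{\theta\notin\Theta_m}\pi_\theta(T)^{p_\theta}.
\]
Put $s_m(p)=\sum_{\theta\in\Theta_m}p_\theta e_\theta$, so that $\sum_ms_m(p)=\ip p\be$. Letting $T\to\infty$ gives
\begin{equation}\label{eq:FL}
H(p)\ge\ip p\be-\max_ms_m(p).
\end{equation}

Now take $K_m=\{p\in\Delta:s_m(p)\le\frac12\ip p\be\}$. This set is closed and convex, and it contains $\Delta_{-m}$. On $\partial K_m$ we have $s_m(p)=\frac12\ip p\be$, so every $s_k(p)$ is at most $\frac12\ip p\be$. The same bound holds on $\bigcap_mK_m$ by definition. By \eqref{eq:FL}, $H(p)\ge\ip p{\be/2}$ on $\Gamma(K_0,\dots,K_{M-1})$. Theorem~\ref{thm:main} gives $\be/2\in\zeta^{\any}$.

The argument needs only a subsequence of horizons. So it also covers the exponent of \cite{NAV13}, which is defined by an upper limit.

\subsection{The factor two is needed}
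Let $\Theta=\{0,1,2,3\}$ and $k\ge3$. Let $P_{\theta,a}(x)$ be proportional to $\exp(-k\,c_{a,x}(\theta))$, where the vectors $c_{a,x}$ are as follows.
\[
\begin{array}{c|ccc}
 & x=1 & x=2 & x=3\\\hline
a=1 & (0,0,0,k) & (0,0,k,0) & \\
a=2 & (0,1,1,0) & (k,0,k,0) & (k,k,0,0)\\
a=3 & (1,0,0,1) & (0,k,0,k) & (k,k,0,0)
\end{array}
\]
Action 1 has only two outputs. For each $a$ and $\theta$, some $x$ has $c_{a,x}(\theta)=0$. So all normalizing constants lie in $[1,3]$, and
\begin{equation}\label{eq:trop}
\big|h_a(p)-k\min_x\ip p{c_{a,x}}\big|\le\log3 .
\end{equation}
Exchanging $0\leftrightarrow1$ and $2\leftrightarrow3$ exchanges actions 2 and 3.

\emph{Anytime tests.} Consider the polygonal path
\[
\delta_0\ \to\ \tfrac12(\delta_0+\delta_2)\ \to\ \tfrac12(\delta_0+\delta_1)\ \to\ \tfrac12(\delta_1+\delta_3)\ \to\ \delta_1 .
\]
We bound the minimum in \eqref{eq:trop} along it.
\begin{itemize}
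\item For action 1 the minimum is zero, because $p_2p_3=0$ on the path.
\item For action 2, on the first three segments $\ip p{c_{2,1}}=p_1+p_2\le\frac12$. On the last segment $\ip p{c_{2,2}}=k(p_0+p_2)=0$.
\item Action 3 is symmetric to action 2, since the exchange reverses the path.
\end{itemize}
Thus $H\le k/2+\log3$ on the path. By Remark~\ref{re:path},
\[
E^{\any}\le k/2+\log3 .
\]

\emph{A fixed-length test.} Use action 1 for the first $\lceil2T/k\rceil$ slots, and discard the less likely of hypotheses 2 and 3. If 3 is discarded, use action 2 in all remaining slots. Otherwise use action 3. Decide among the three remaining hypotheses by maximum likelihood, using only the samples of the second phase.

We apply the Chernoff bound. For $n$ samples of action $a$, and any $p$ supported on $\{\theta,\theta'\}$, the probability under $\theta$ that $\theta'$ is at least as likely as $\theta$ is at most $\exp(-nh_a(p))$.

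In the first phase, take $p=(0,0,\frac12,\frac12)$. By \eqref{eq:trop}, the true hypothesis is discarded with exponent at least $\frac2k(\frac{k^2}2-\log3)\ge k-\log3$.

In the second phase, suppose that action 2 is used. For the pairs $\{0,1\}$, $\{0,2\}$, and $\{1,2\}$, take respectively
\[
p=\tfrac1{k+1}(1,k,0,0),\qquad p=\tfrac1{k+1}(1,0,k,0),\qquad p=(0,\tfrac12,\tfrac12,0).
\]
In each case $\min_x\ip p{c_{2,x}}\ge k/(k+1)$. Action 3 is symmetric. The second phase occupies an asymptotic fraction $1-2/k$ of the slots, so
\[
E^{\FL}\ge\frac{k(k-2)}{k+1}-\log3 .
\]
The ratio of this bound to $k/2+\log3$ tends to $2$ as $k\to\infty$. Finally, $E^{\any}\ge E^{\FL}/2>0$ for large $k$. \hfill\IEEEQED

\section{Conclusion}\label{sec:concl}
We have characterized the error exponents of active multi-hypothesis tests that do not know their horizon. The region is determined by how convex hulls link the components of a sublevel set of the Hellinger exponent $H$. The same hulls define an optimal test, and they identify the selection frequencies that are compatible with a given anytime guarantee. Knowledge of the horizon is worth at most a factor of two, and this bound is sharp.

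Two questions are not settled here. One is the exact fixed-length region. The other is the anytime region of all $M(M-1)$ individual exponents. In the latter problem the threshold for a parameter depends on the running decision, so a change of decision no longer has one common cost, as it does in Step~1 of Lemma~\ref{lem:conv}.

\appendices
\section{Derivation of Example~\ref{ex:search}}\label{app:search}
The function $f$ is strictly concave, with $f(0)=f(1)=0$. If $r>\max f$, then $\cB(r\bm1)=\Delta$ and $r$ is not achievable. So let $0<r\le\max f$, and write $\{f\ge r\}=[u,v]\subset(0,1)$. The components of $\cB(r\bm1)$ are the nonempty sets among the disjoint open convex sets
\[
B_I=\{p\in\Delta:p_j>v\ \ \forall\,j\in I,\quad p_j<u\ \ \forall\,j\notin I\},\qquad I\subseteq[0:M-1].
\]

Put $b=\min\{u,1-v\}$ and $K_m=\{p\in\Delta:p_m\le b\}$. For $j\ne m$, the component $B_{\{j\}}$ contains $\delta_j$, and its closure contains $(1-b)\delta_j+b\delta_m$. These points are the vertices of $K_m$, so $K_m\subseteq\cK_m(r\bm1)$. Moreover, $K_m$ contains every $B_I$ with $I\ne\emptyset$ and $m\notin I$, and it misses every $B_I$ with $m\in I$.

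There are two cases. If $B_\emptyset$ misses $K_m$, then by symmetry it misses all of these sets. They are then saturated, no component lies in all of them, and $r$ is achievable. If $B_\emptyset$ meets $K_m$, then by symmetry it lies in all the hulls, and $r$ is not achievable.

The set $B_\emptyset$ is nonempty if and only if $Mu>1$. In that case it meets $K_m$ if and only if $1-(M-1)u<b$, which is equivalent to $(M-1)u>v$. Thus $r$ is achievable if and only if
\[
u\le\frac1M\qquad\text{or}\qquad(M-1)u\le v .
\]
The first inequality says that $f(s)\ge r$ for some $s\le1/M$. The second says that $f(s)\ge r$ and $f((M-1)s)\ge r$ for some $s\le1/(M-1)$. This gives \eqref{eq:search}.

\section{Proof of Corollary~\ref{cor:comp}}\label{app:comp}
Necessity follows by applying Theorem~\ref{thm:main} to each finite subset. For sufficiency, let $\gamma=\varepsilon/2$ and $\bar e=\sup_\theta e_\theta$. Attach to each $\theta$ the vector of nonnegative integers with entries
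\[
\Big\lfloor\frac1\gamma\log\frac1{P_{\theta,a}(x)}\Big\rfloor\quad\text{for all }(a,x),\qquad\text{and}\qquad\Big\lfloor\frac{\bar e-e_\theta}\gamma\Big\rfloor .
\]
By Dickson's lemma, any set of such vectors has finitely many minimal elements in the coordinatewise order, and every element dominates one of them. Apply this within each hypothesis. We obtain a finite set $\Theta'$ such that every $\theta$ has some $\theta'\in\Theta'$ with
\[
m(\theta')=m(\theta),\qquad P_{\theta,a}\le\exp(\gamma)P_{\theta',a}\ \ \forall\,a,\qquad e_{\theta'}\ge e_\theta-\gamma .
\]
Use the test of Theorem~\ref{thm:main} for $\Theta'$. Then
\[
\pi_\theta(t)\le\exp(\gamma t)\,\pi_{\theta'}(t)\le\exp(-t(e_\theta-2\gamma)+o(t)).
\]
The $o(t)$ term is uniform in $\theta$ because $\Theta'$ is finite. \hfill\IEEEQED

\end{document}
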